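\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{\bf Limit cycles and bifurcations of a Van der Pol oscillator\\ in an asymmetric double well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the limit cycles of the Van der Pol oscillator in a quartic double well, for damping of any strength. If the top of the barrier lies in the middle fifth of the zone of negative damping, there are at most three limit cycles, wherever the two wells lie. This bound is attained. When the barrier is at the centre of the zone, we find all the bifurcations that occur as the shape factor varies. Any asymmetry splits the figure-eight bifurcation of the symmetric well into three separate homoclinic bifurcations.
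\end{abstract}

\section{Introduction}
A self-sustained oscillation appears in the phase plane as a limit cycle. The standard example is the equation of Van der Pol \cite{vdp},
\[
\ddot x+k(x^2-1)\dot x+x=0,
\]
which has exactly one. Datta \cite{datta} replaced the harmonic potential by a double well and studied
\begin{equation}\label{datta}
\ddot x+k(x^2-1)\dot x+\lambda x\Big(x-\frac a{\sqrt\lambda}\Big)\Big(x+\frac b{\sqrt\lambda}\Big)=0,\qquad \lambda,a,b>0 .
\end{equation}
For $a=b$ he used averaging and numerical integration to describe a sequence of bifurcations involving up to three limit cycles. He proposed a similar sequence for $a\ne b$.

Equation (\ref{datta}) is a Li\'enard equation with quadratic damping and cubic restoring force. Such equations form a four-parameter family, for which no sharp bound on the number of limit cycles is known; see the account in \cite{cstw}. The symmetric well was analysed for weak damping in \cite{carr} and for all parameters by Chen and Chen \cite{ccsym}. The three-parameter subfamily in which the abscissae of the fixed points add up to zero was studied in \cite{kkr,cc2}; it meets (\ref{datta}) only when $a=b$. For a general double well with weak damping, Dumortier and Li \cite{dl} proved that the first-order Abelian integral has at most five zeros, and that five limit cycles do occur. The recent two-cycle theorems in \cite{oai,cct} concern a single well.

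In this paper we prove the sharp bound three on an unbounded open region of the four-parameter family, with no restriction on $k$ (Theorem~\ref{count}). The region contains every equation (\ref{datta}). We then determine the bifurcations of (\ref{datta}) for all $k,a,b$ (Theorem~\ref{bif}). For $a\neq b$ they differ from those proposed in \cite{datta}. To our knowledge neither result was known for asymmetric wells.

Proposition~\ref{small} adapts a comparison method of Coppel \cite{coppel,dr}. Proposition~\ref{concave} uses monotonicity of the divergence integral, an idea that goes back to Rychkov and Zhang \cite{rych,zhang} and is standard in the symmetric problem. The main new steps are Proposition~\ref{far}, which excludes large cycles where these tools fail, and the identity (\ref{ident}), which orders the homoclinic bifurcations. The half-width of an orbit, used in Proposition~\ref{far}, also serves as a coordinate in \cite{oai,cct}.

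\section{General double well Van der Pol oscillator}
Consider
\begin{equation}\label{sys}
\dot x=v,\qquad \dot v=-f(x)v-g(x),\qquad f=k(x^2-1),\quad g=(x-p)(x-s)(x-q),
\end{equation}
where $p<s<q$. The wells are at $p$ and $q$, and the barrier is at $s$. A positive factor in front of $g$ can be removed by rescaling time. We take $k>0$, since reversing time changes the sign of $k$. Throughout, $|s|<1$. Put
\[
F(x)=k\Big(\frac{x^3}{3}-x\Big),\qquad G(x)=\int_s^x g .
\]
The reflection $(x,v)\mapsto(-x,-v)$ replaces $(p,s,q)$ by $(-q,-s,-p)$. So every statement about the right well has a mirror image for the left well.

The fixed point $S=(s,0)$ is a saddle with trace $k(1-s^2)>0$. At $(q,0)$ the determinant is positive and the trace is $k(1-q^2)$. This point is therefore a sink for $q>1$ and a source for $q<1$.

All forward orbits eventually stay in one compact set. Indeed, with $\tilde F=F-x/k$ and $w=v+\tilde F$, the function $V=\frac12w^2+\int_0^x(g-\tilde F/k)$ is proper, and
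\[
\dot V=-w^2/k-\tilde F\,(g-\tilde F/k)
\]
is negative outside a compact set.

A closed orbit consists of two graphs $v=v_+(x)$ and $v=-v_-(x)$ over an interval $[x_{\min},x_{\max}]$. In the interior $v_\pm>0$ and
\begin{equation}\label{arcs}
v_\pm'=\mp f-g/v_\pm .
\end{equation}
Since $g(x_{\min})<0<g(x_{\max})$, the orbit surrounds either one well only or all three fixed points. We call it \emph{small} in the first case and \emph{large} in the second. Its multiplier is $\exp(-\oint f\,dt)$. The energy balance $\oint fv^2dt=0$ shows that $f$ changes sign along it.

Let $\Sigma^\pm=\{x=s,\ \pm v>0\}$, with coordinate $E=v^2/2$. Follow an orbit that starts on $\Sigma^+$, or the unstable separatrix that leaves $S$ to the right. Exactly one of three things happens.
\begin{itemize}
\item It turns once, at some $x_{\max}>q$, and reaches $\Sigma^-$. We say that it \emph{escapes}.
\item It turns once and tends to $S$.
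\item It turns a second time in $x>s$, or tends to a stable node at $(q,0)$. It then stays in a compact part of $x>s$, and we say that it is \emph{trapped}.
\end{itemize}
Escape and trapping persist under small changes of the initial point and the parameters. If an orbit is not trapped, then every orbit starting higher on $\Sigma^+$ lies outside it and escapes.

Let $R:\Sigma^+\to\Sigma^-$ and $L:\Sigma^-\to\Sigma^+$ be the passage maps, and let $P=L\circ R$. These maps are analytic and increasing, and each is defined on a half-line or nowhere. Large closed orbits correspond to fixed points of $P$. Because orbits are ultimately bounded, $P(E)<E$ for large $E$.

\subsection*{Limit cycles around one well}
\begin{proposition}\label{small}
If $q\le1$ or $F(q)\ge F(s)$, no closed orbit or homoclinic loop surrounds the right well alone. In all cases there is at most one small closed orbit around this well, and it is hyperbolic and unstable.
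\end{proposition}

\begin{proof}
Such an orbit or loop lies in $x\ge s$ and crosses $x=1$, say at $v=A>0$ and $v=-B<0$. Use $z=F(x)-F(1)$ as a coordinate on each side of $x=1$, with index $1$ for $x<1$ and index $2$ for $x>1$. We obtain arcs $\Gamma_1,\Gamma_2$ in the half-plane $z\ge0$ with the same endpoints. The halves of $\Gamma_i$ are graphs $v=\pm v_i^\pm(z)$, $0\le z\le z_i$, with
\[
\big((v_i^\pm)^2\big)'=\mp2v_i^\pm-2h_i(z),
\]
where $h_i$ is $g/f$ on the corresponding side. Subtracting the two equations and integrating shows that each arc bounds the area $(A^2-B^2)/2$. Hence neither arc lies strictly inside the other.

For either sign, $\Delta=(v_2^\pm)^2-(v_1^\pm)^2$ satisfies
\begin{equation}\label{cmp}
(\Delta e^{J})'=2(h_1-h_2)e^{J},\qquad J=\pm\int_0^z\frac{2\,dz}{v_1^\pm+v_2^\pm}.
\end{equation}
As $\Delta(0)=0$, the difference $h_1-h_2$ must change sign on $(0,\min(z_1,z_2))$. Now
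\[
\frac gf=m(x)\,\frac{x-q}{x-1},\qquad m(x)=\frac{(x-p)(x-s)}{k(x+1)},
\]
and $m$ is positive and increasing for $x>s$. If $q\le1$, then $h_1<m(1)<h_2$. If $F(q)\ge F(s)$, then $h_2<0<h_1$ on $(0,z_1)$. Both cases are therefore impossible.

Now let $q>1$ and consider a closed orbit. Here $h_1>0$ and $h_1'<0$, while $h_2$ is first negative and then positive and increasing. So $h_1-h_2$ changes sign once, from $+$ to $-$, at some $z_*<\min(z_1,z_2)$.

We claim that $z_2<z_1$. Otherwise $\Delta e^J$ would increase from $0$ and then decrease to a nonnegative value at $z_1$. Then $\Gamma_1$ would lie strictly inside $\Gamma_2$, which is impossible.

Both $v_1^\pm$ are decreasing. This is clear for $v_1^+$. The derivative of $v_1^-$ has the sign of $v_1^--h_1$. This function is negative at $z_1$ and has derivative $-h_1'>0$ at any zero, so it is negative throughout.

Put $d=z_1-z_2>0$. On $(0,z_*]$ we have $v_2^\pm(z)>v_1^\pm(z)>v_1^\pm(z+d)$. On $[z_*,z_2]$ the shifted functions $v_1^\pm(z+d)$ solve the same equations with $h_1(z+d)<h_2(z)$, and they vanish at $z_2$. Applying (\ref{cmp}) to them, backwards from $z_2$, gives $v_2^\pm(z)>v_1^\pm(z+d)$ on $[z_*,z_2)$ as well. Therefore
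\[
\oint f\,dt=\sum_\pm\Big(\int_0^{z_2}\frac{dz}{v_2^\pm}-\int_0^{z_1}\frac{dz}{v_1^\pm}\Big)<0 .
\]
So every small closed orbit is hyperbolic and unstable. By the Poincar\'e--Bendixson theorem there cannot be two around the same well.
\end{proof}

\begin{lemma}\label{sep}
A small limit cycle surrounds the right well if and only if $q>1$ and the right unstable separatrix escapes.
\end{lemma}

\begin{proof}
Suppose that $q>1$ and the separatrix escapes. It confines the right stable separatrix in backward time. The latter cannot tend backwards to the sink, so it tends to a closed orbit.

Conversely, let a small cycle exist. Then $q>1$, and the cycle is unique and unstable. A trapped separatrix would have to tend to it, which is impossible. A homoclinic loop would repel from the inside, because the saddle has positive trace \cite[Ch.~6]{kuz}. Orbits between the cycle and the loop would then have no possible $\omega$-limit set.
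\end{proof}

\subsection*{Limit cycles around both wells}
\begin{proposition}\label{concave}
If $F(q)\le F(s)\le F(p)$, then $R''<0$, $L''<0$ and $P''<0$.
\end{proposition}

\begin{proof}
The hypothesis is invariant under reflection, and $R',L'>0$, so it suffices to treat $R$. Liouville's formula gives $R'(E)=e^{-D(E)}$, where $D=\int f\,dt$ along the arc from $\Sigma^+$ to $\Sigma^-$. We show that $D'>0$.

Choose a cutting point $c$ as follows:
\[
\text{(a) } c=q \text{ if } q<x_{\max}\le1;\qquad
\text{(b) } c=1 \text{ if } q\le1<x_{\max};\qquad
\text{(c) } c=q \text{ if } q>1 .
\]
Write $D=D_{\rm in}+D_{\rm out}$ for the contributions of $x<c$ and $x>c$. In cases (a) and (c), let $q_2<-1<q_1$ be the other two roots of $F(x)=F(q)$. The hypothesis gives $q_2<p$ and $q_1>1$ in case (a), and $s\le q_1<1$ in case (c).

\emph{The inner part.} With $\sigma_\pm=\partial v_\pm/\partial E>0$,
\[
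D_{\rm in}'=-\sum_\pm\int_s^c f\,\frac{\sigma_\pm}{v_\pm^2}\,dx .
\]
In cases (a) and (b) this is positive, since $f<0$ on $(s,c)$. In case (c), equation (\ref{arcs}) gives
\[
(v_\pm\pm F)'=-g/v_\pm>0,\qquad \sigma_\pm'=g\sigma_\pm/v_\pm^2<0\qquad\text{on }(s,q).
\]
So if $q_1<x_1<1<x_2<q$ and $F(x_1)=F(x_2)$, then $\sigma_\pm/v_\pm^2$ is smaller at $x_2$ than at $x_1$. Using $F$ as the variable of integration, we get $\int_{q_1}^q f\sigma_\pm v_\pm^{-2}dx<0$. As $f<0$ on $[s,q_1]$, again $D_{\rm in}'>0$.

\emph{The outer part.} Assume first that $x_{\max}\ne1$. For $c<x\le x_{\max}$ put $z=F(x)-F(c)$ and $\kappa=g/(fz)>0$. In the three cases, $k^2\kappa/3$ equals
\begin{align*}
&\text{(a)}\quad \frac{x-p}{x-q_2}\cdot\frac{x-s}{x+1}\cdot\frac1{(1-x)(q_1-x)},\\
&\text{(b)}\quad \frac{x-p}{x-1}\cdot\frac{x-s}{x-1}\cdot\frac{x-q}{x-1}\cdot\frac1{(x+1)(x+2)},\\
&\text{(c)}\quad \frac{x-p}{x-1}\cdot\frac{x-s}{x-q_1}\cdot\frac1{(x+1)(x-q_2)} .
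\end{align*}
Factor by factor, $\kappa$ increases in case (a), where $f<0$. It decreases in cases (b) and (c), where $f>0$.

Let $\omega=v/z$ and $Q=\omega^2+\omega+\kappa$. Along the orbit,
\[
\dot\omega=-fQ,\qquad \dot Q=-(2\omega+1)fQ+\kappa'(x)v .
\]
On each half of the arc $\kappa'v$ has one sign, so $Q$ times a positive integrating factor is monotone. Also $Q>0$ at the turning point, where $\omega=0$, and near $x=c$, where $|\omega|\to\infty$. Hence $Q>0$ everywhere. It follows that $\omega$ runs monotonically through $\mathbb R$, and
\[
D_{\rm out}=\operatorname{sgn}(f)\int_{-\infty}^{\infty}\frac{d\omega}{\omega^2+\omega+\kappa(x(\omega))}.
\]
Each curve $v=\omega z(x)$ starts at $(c,0)$ and meets the arc once. Since the arcs are nested, $x(\omega)$ increases with $E$. Thus $D_{\rm out}'\ge0$ in all three cases. When $x_{\max}=1$, the same inequality follows by continuity from smaller $E$.
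\end{proof}

\subsection*{A distant well}
We next show that large cycles disappear before the hypothesis of Proposition~\ref{concave} fails.

\begin{proposition}\label{far}
If $-1<s\le\frac15$ and $F(q)\ge F(s)$, there is no large closed orbit, whatever the values of $k$ and $p$.
\end{proposition}

\begin{proof}
Put $\alpha=q-s$ and $\beta=s-p$. Since $F(q)\ge F(\frac15)>F(\frac85)$ and $q>1$, we have $q>\frac85$ and $\alpha>\frac75$. From
\[
-2G(s+\xi)=\beta\xi^2\big(\alpha-\tfrac23\xi\big)+\xi^3\big(\tfrac23\alpha-\tfrac12\xi\big)
\]
we obtain
\begin{align}
-2G(x)&\ge M^2:=\tfrac{16}{81}\alpha^3\beta&&\text{for } q\le x\le q+\alpha/3,\label{Gr}\\
-2G(s-\eta)&\le\delta(\eta)^2:=\beta\eta^2\big(\alpha+\tfrac23\eta\big)&&\text{for }\eta\ge0,\label{Gl}
\end{align}
where $M>0$ and $\delta\ge0$.

Suppose that a large closed orbit exists. Define
\[
r=\tfrac12(v_++v_-),\qquad N=\tfrac14(v_+^2-v_-^2),\qquad r_0=r(s).
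\]
Both $r$ and $N$ vanish at $x_{\min}$ and $x_{\max}$. In between, $|N|<r^2$, and (\ref{arcs}) becomes
\begin{equation}\label{rN}
N'=-fr,\qquad \Big(r-\frac{N^2}{r^3}\Big)r'=-g .
\end{equation}
In particular $r'$ has the sign of $-g$. We estimate $N(s)$ from both sides.

\emph{From the right.} For $r_0\le\rho\le r(q)$, let $x_1(\rho)\in[s,q]$ and $x_2(\rho)\in[q,x_{\max})$ be the points where $r=\rho$. On $[s,q]$ we have $F\le F(q)$ and $r'\ge0$. Integration by parts gives
\[
N(x_1)-N(q)=\int_{x_1}^q fr\,dx=\big(F(q)-F(x_1)\big)\rho+\int_{x_1}^q\big(F(q)-F\big)r'\,dx\ge0 .
\]
Since $f>0$ for $x\ge q$, it follows that $N(x_1)\ge N(q)\ge N(x_2)>0$. By (\ref{rN}),
\[
G(x_i(\rho))=G(q)+\int_\rho^{r(q)}\Big(\tau-\frac{N(x_i(\tau))^2}{\tau^3}\Big)d\tau,\qquad i=1,2.
\]
Hence $G(x_2)\ge G(x_1)$. On $[s,q]$ we also have $-g\le rr'$, so
\[
-2G(x_2(\rho))\le-2G(x_1(\rho))\le\rho^2-r_0^2 .
\]
Taking $\rho=r_0$ and using (\ref{Gr}) shows that $x_2(r_0)>q+\alpha/3$. Therefore $r^2\ge r_0^2+M^2$ on $[q,q+\alpha/3]$. As $N(s)\ge N(q)=\int_q^{x_{\max}}fr\,dx$,
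\begin{equation}\label{low}
N(s)\ge k\sqrt{r_0^2+M^2}\int_{8/5}^{31/15}(x^2-1)\,dx=\frac{11242}{10125}\,k\sqrt{r_0^2+M^2}>1.11\,k\sqrt{r_0^2+M^2}.
\end{equation}

\emph{From the left.} We have $N(x_{\min})=0$, and $N(-1)<0$ if $x_{\min}<-1$. So $N$ has a zero $x_*\in[-1,s)$. On $[x_*,s]$ it increases, and hence $0\le N\le N(s)<r_0^2$ there. For $\max(p,x_*)\le x\le s$ we have $r\ge r_0$, and (\ref{rN}) gives
\[
-2G(x)\ge2\int_{r_0}^{r(x)}\Big(\tau-\frac{r_0^4}{\tau^3}\Big)d\tau=\Big(r-\frac{r_0^2}{r}\Big)^2 .
\]
By (\ref{Gl}),
\[
r(x)\le\Psi\big(\delta(s-x)^2\big),\qquad \Psi(Y)=\sqrt{Y/4}+\sqrt{r_0^2+Y/4}.
\]
This bound also holds for $x_*\le x<p$, because there $r(x)\le r(p)$ and $\delta$ is increasing. Consequently
\[
N(s)=k\int_{x_*}^s(1-x^2)\,r\,dx\le k\int_{-1}^{1/5}(1-x^2)\,\Psi\big(\delta(\tfrac15-x)^2\big)\,dx .
\]
The weight $1-x^2$ on $[-1,\frac15]$ has mass $\frac{108}{125}$. With respect to it, $(\frac15-x)^2$ and $(\frac15-x)^3$ have means $\frac{38}{125}$ and $\frac{144}{625}$. So the mean of $\delta^2/M^2$ is
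\[
\frac{81}{16}\Big(\frac{38}{125\alpha^2}+\frac{96}{625\alpha^3}\Big)<\frac{81}{16}(0.156+0.056)<\frac65 .
\]
The function $\Psi$ is increasing and concave. Jensen's inequality and the Cauchy--Schwarz inequality give
\[
N(s)\le\frac{108}{125}\,k\Big(\sqrt{\tfrac3{10}M^2}+\sqrt{r_0^2+\tfrac3{10}M^2}\Big)
\le\frac{108}{125}\sqrt{\frac{10}7}\;k\sqrt{r_0^2+M^2}<1.04\,k\sqrt{r_0^2+M^2}.
\]
This contradicts (\ref{low}).
\end{proof}

\subsection*{The number of limit cycles}
By reflection we may assume $s\ge0$.

\begin{theorem}\label{count}
Let $k>0$ and $p<s<q$. Suppose that
\[
0\le s\le\tfrac15,\qquad\text{or}\qquad \tfrac15<s<1\ \text{ and }\ F(s)\ge\min\{F(p),F(q)\}.
\]
Then (\ref{sys}) has at most three closed orbits, counted with multiplicity. At most one surrounds each well alone, and at most two are large. If both small cycles are present, there is exactly one large cycle, and it is hyperbolic and stable.
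\end{theorem}

\begin{proof}
If $F(p)\le F(s)$, the mirror images of Propositions~\ref{small} and~\ref{far} exclude large cycles and cycles around the left well. At most one cycle remains. The same conclusion holds if $F(q)\ge F(s)$ and $s\le\frac15$.

In all remaining cases $F(q)\le F(s)\le F(p)$. Then $P''<0$ on a half-line, so $P$ has at most two fixed points, counted with multiplicity. Suppose that both small cycles exist. By Lemma~\ref{sep} both unstable separatrices escape, so $P$ is defined on $(0,\infty)$ and $P(0+)>0$. Since $P(E)<E$ for large $E$, concavity gives exactly one fixed point, and $P'<1$ there.
\end{proof}

\section{The bifurcations of the asymmetric oscillator}
After a rescaling of time, equation (\ref{datta}) is (\ref{sys}) with $s=0$, $q=a/\sqrt\lambda$ and $p=-b/\sqrt\lambda$. Theorem~\ref{count} therefore applies to it for all parameter values. The conditions $q>1$ and $F(q)<F(s)$ read $\lambda<a^2$ and $\lambda>a^2/3$. The two wells change stability at the Hopf values $\lambda=a^2$ and $\lambda=b^2$ found in \cite{datta}. By reflection we take $a\le b$.

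\begin{theorem}\label{bif}
Fix $k>0$ and $0<a\le b$. There are numbers
\[
\frac{a^2}3<\lambda_R<a^2,\qquad \frac{b^2}3<\lambda_F<\lambda_B\le\lambda_L<b^2
\]
for which (\ref{datta}) behaves as follows.
\begin{enumerate}
\item[(i)] A small limit cycle surrounds the right well exactly when $\lambda_R<\lambda<a^2$, and the left well exactly when $\lambda_L<\lambda<b^2$. Each is unique, hyperbolic and unstable.
\item[(ii)] If $a=b$, then $\lambda_R=\lambda_B=\lambda_L$, and at this value there is a figure-eight loop. If $a<b$, then $\lambda_R<\lambda_B<\lambda_L$. At each of these three values there is one homoclinic loop, surrounding respectively the right well, both wells and the left well. There are no other homoclinic orbits.
\item[(iii)] There is no large closed orbit for $\lambda<\lambda_F$, and there is one, of multiplicity two, for $\lambda=\lambda_F$. For $\lambda_F<\lambda<\lambda_B$ there are two, both hyperbolic; the inner one is unstable and the outer one is stable. For $\lambda\ge\lambda_B$ there is one, and it is hyperbolic and stable.
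\end{enumerate}
\end{theorem}

\begin{proof}
Put $u=\sqrt\lambda\,x$. In this proof $v=\dot u$, and the equation is $\ddot u+f\dot u+g=0$ with
\[
f=k(u^2/\lambda-1),\qquad g=u(u-a)(u+b).
\]
These rescalings multiply $E$ by a constant, so they do not affect the concavity of $P$.

We use Melnikov's formula \cite[Ch.~6]{kuz}. Given a homoclinic orbit, measure the splitting of the two separatrices so that it is positive when the unstable one passes outside the stable one. The derivative of the splitting with respect to a parameter $\mu$ is a positive multiple of
\begin{equation}\label{mel}
I_\mu=-\int_{-\infty}^{\infty}e^{\Phi}\big(v^2\,\partial_\mu f+v\,\partial_\mu g\big)\,dt,\qquad \Phi(t)=\int_0^tf(u(t'))\,dt' .
\end{equation}
In particular $I_\lambda>0$ for every homoclinic orbit.

\emph{Step 1: the small loops.} For $\lambda\le a^2/3$ the right unstable separatrix is trapped, by Proposition~\ref{small} and Lemma~\ref{sep}. For $\lambda>a^2$ the right well is a source with no small cycle around it, so the separatrix is not trapped. Trapping is an open condition, so the same holds at $\lambda=a^2$. By Proposition~\ref{small} the separatrix therefore escapes for $\lambda\ge a^2$.

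Hence it is homoclinic for some $\lambda_R\in(a^2/3,a^2)$. Since $I_\lambda>0$, it is trapped just below any such value and escapes just above it. So $\lambda_R$ is unique, and the separatrix escapes exactly when $\lambda>\lambda_R$. By the implicit function theorem, $\lambda_R$ is a smooth function of $(k,a,b)$. This argument did not use $a\le b$, and reflection gives $\lambda_L(k,a,b)=\lambda_R(k,b,a)$. Lemma~\ref{sep} now proves (i).

\emph{Step 2: their order.} Fix $k$ and the product $ab$, and vary $\theta=b-a$ over $\mathbb R$. Then $g=u^3+\theta u^2-abu$, so $\partial_\theta g=u^2$. For $u\ge0$ put
\[
\chi(u)=\frac{u(u+2b)}{2(u+b)} .
\]
Direct differentiation along an orbit gives
\begin{equation}\label{ident}
\frac d{dt}\Big[e^\Phi\big(v^2+\chi\,(fv+g)\big)\Big]
=e^\Phi\Big[\big((\chi f)'-f\big)v^2+\big((\chi g)'-2g\big)v\Big].
\end{equation}
For our choice of $\chi$,
\[
(\chi g)'-2g=\frac{a+2b}2\,u^2,\qquad
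(\chi f)'-f=k(1-\chi')+\frac{ku}{\lambda}\big(2\chi-(1-\chi')u\big).
\]
The second expression is positive for $u>0$, because $\frac12<\chi'<1$ and $2\chi>u$.

Integrate (\ref{ident}) along the right loop. The bracket on the left is $e^\Phi O(u^2+v^2)$. It tends to zero as $t\to+\infty$, because $f(0)=-k<0$. It also tends to zero as $t\to-\infty$, because the unstable eigenvalue of the saddle exceeds $k$. Therefore
\[
I_\theta=-\int e^\Phi u^2v\,dt=\frac2{a+2b}\int e^\Phi\big((\chi f)'-f\big)v^2\,dt>0 .
\]
Hence $d\lambda_R/d\theta=-I_\theta/I_\lambda<0$. Exchanging $a$ and $b$ changes the sign of $\theta$, so $\lambda_R<\lambda_L$ whenever $a<b$. For $a=b$ the two values coincide, and we define $\lambda_B$ to be their common value.

\emph{Step 3: the large loop.} Let $a<b$. For $\lambda>\lambda_R$ the right unstable separatrix enters the left half-plane through $\Sigma^-$. For $\lambda$ just above $\lambda_R$ it passes close to $S$ and then follows the left unstable separatrix, so it is trapped on the left. For $\lambda\ge\lambda_L$ it reaches $\Sigma^+$, as does every orbit from $\Sigma^-$. As in Step 1, the inequality $I_\lambda>0$ gives a unique $\lambda_B\in(\lambda_R,\lambda_L)$ at which it tends to $S$ from the left.

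For $\lambda>\lambda_B$ this separatrix spirals outwards. So does the left one for $\lambda>\lambda_L$. Trapped separatrices do not return to $S$. This proves (ii).

\emph{Step 4: the large cycles.} For $\lambda\le b^2/3$ there are none, by the mirror image of Proposition~\ref{far}. For $\lambda>b^2/3$ we have $P''<0$, by Proposition~\ref{concave}.

For $\lambda>\lambda_B$, the map $P$ is defined on $(0,\infty)$ and $P(0+)>0$. For $\lambda=\lambda_B$ it is defined on $(0,\infty)$ with $P(0+)=0$. In this case $P'(0+)=+\infty$, because orbits near the loop spend an unbounded time near $S$, where $f<0$, and a bounded time elsewhere. In both cases $P(E)>E$ for small $E$. Concavity then gives exactly one fixed point, with $P'<1$.

Let $\lambda<\lambda_B$, and suppose that the domain $(E_0,\infty)$ of $P$ is not empty. The left unstable separatrix is trapped. The right one is trapped in one of the wells, or forms the right loop. In either case the orbits with small $E$ are trapped, so $E_0>0$.

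The orbit through $E_0$ neither returns to $\Sigma^+$ nor is trapped, so it tends to $S$. It does so from the left, since otherwise nearby orbits would follow the trapped left separatrix. Hence $P(E_0+)=0$. Thus $P(E)-E$ is negative near both ends of its domain. By concavity it has no zero, one double zero or two simple zeros, according to the sign of its maximum.

Increasing $\lambda$ decreases $f$ for $u\ne0$, so the vector field rotates in the sense of Duff \cite{duff}. By (\ref{arcs}), orbits from $\Sigma^\pm$ move outwards. Thus $P(E)$, once defined, stays defined and increases strictly with $\lambda$. The set of $\lambda$ for which $P(E)>E$ for some $E$ is therefore an open half-line $(\lambda_F,\infty)$, and it contains $\lambda_B$. There is no large cycle for $\lambda<\lambda_F$, and there are two for $\lambda_F<\lambda<\lambda_B$.

It remains to treat $\lambda=\lambda_F$. Fix $\lambda'\in(\lambda_F,\lambda_B)$. A large cycle for $\lambda\in(\lambda_F,\lambda')$ is crossed outwards by the field for $\lambda'$. So it lies in the compact annulus between the two large cycles for $\lambda'$, and this annulus contains no fixed point. Letting $\lambda$ decrease to $\lambda_F$, we obtain an orbit of the field for $\lambda_F$ that stays in the annulus. The Poincar\'e--Bendixson theorem gives a large closed orbit. Hence $\lambda_F>b^2/3$. At $\lambda_F$ we have $P(E)\le E$ and $P''<0$, so this orbit is unique and double.
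\end{proof}

\subsection*{Large $k$ behaviour}
The relaxation argument of \cite{datta} suggests that the large cycle survives only for $\lambda\ge b^2$ as $k\to\infty$. The next statement proves this with an explicit rate.

\begin{proposition}\label{large}
Let $a\le b$. If $k(b-\sqrt\lambda)\ge\frac43\lambda$, no closed orbit of (\ref{datta}) surrounds the left well. Consequently $\sqrt{\lambda_F}>b-4b^2/(3k)$, and $\lambda_F,\lambda_B,\lambda_L$ all tend to $b^2$ as $k\to\infty$.
\end{proposition}

\begin{proof}
By Theorem~\ref{bif} we may assume $\lambda>b^2/3$. Reflect (\ref{datta}), so that the well in question is at $1+\epsilon=b/\sqrt\lambda$ and the other well lies in $(-2,0)$. Let $f,g$ be the coefficients of the reflected equation. The hypothesis gives $\epsilon>0$ and $\frac9{16}k^2\epsilon^2\ge\lambda$.

Put $\xi=x-1$ and $\ell=\frac12(F(x)-F(1))$. For $\xi\ge\epsilon$, the inequality $\xi^3\ge\frac{27}4\epsilon^2(\xi-\epsilon)$ gives
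\[
\tfrac12\ell f=\frac{k^2}{12}\,\xi^3(\xi+2)(\xi+3)>\lambda(\xi-\epsilon)(\xi+1)(\xi+3)\ge g .
\]
For $0<\xi<\epsilon$ we have $g<0<\frac12\ell f$. So at any point $x>1$ where $v_-=\ell$, equation (\ref{arcs}) gives $v_-'=f-g/\ell>f/2=\ell'$. But on a closed orbit around this well, $v_--\ell$ is positive at $x=1$ and negative at $x_{\max}$. This is a contradiction. For the last assertion, apply the first one at $\lambda=\lambda_F<b^2$.
\end{proof}

\subsection*{Observations}
For $a=b=1$, Theorem~\ref{bif} gives the sequence observed in \cite{datta}. The values $\lambda_2$ and $\lambda_3$ of that paper are our $\lambda_B$ and $\lambda_F$. For $a<b$ the picture changes in three ways.

First, the two small cycles never reach the saddle together, so the merger proposed in \cite{datta} does not take place. As $\lambda$ decreases, the left cycle disappears in its own loop at $\lambda_L$. An unstable large cycle is born later, at $\lambda_B$. The right loop occurs later still, at $\lambda_R$.

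Second, there is a further configuration of three cycles. Fix $k$ and $a$, and take $b$ slightly larger than $a$. Then $\lambda_L<a^2$ by continuity. For $\lambda_L<\lambda<a^2$ there are two small cycles and one large cycle. For $\max(\lambda_R,\lambda_F)<\lambda<\lambda_B$ there are one small cycle and two large cycles. In particular the bound of Theorem~\ref{count} is attained for every $k$.

Third, three cycles need not occur at all. By Theorem~\ref{bif}, any three cycles include a large one and the right small one, so that $\lambda_F<\lambda<a^2$. With Proposition~\ref{large}, this forces
\[
b<\sqrt3\,a\qquad\text{and}\qquad k(b-a)<\tfrac43a^2 .
\]
If either inequality fails, there are at most two limit cycles for every $\lambda$.

\section{Summary and Conclusion}
A Van der Pol oscillator in a quartic double well has at most three limit cycles when the barrier satisfies $|s|\le\frac15$. This holds for every $k\ne0$ and every position of the wells. For the family (\ref{datta}), the two Hopf values, the three homoclinic values and one fold of cycles account for all changes in the number of limit cycles. The homoclinic values coincide only for the symmetric well. For $k<0$ the same statements hold with stability reversed.

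We have not settled the whole four-parameter family. Among double wells, and up to reflection, the cases left open are $s\ge1$, and $\frac15<s<1$ with $F(s)<\min\{F(p),F(q)\}$. The constant $\frac15$ is not claimed to be optimal. Some restriction is necessary, however, because of the five limit cycles found in \cite{dl}.

\end{document}
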